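\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\Soc{\operatorname{Soc}}
\def\Top{\operatorname{Top}}

\begin{document}
\title[A short proof of the modular branching rule]
{A short proof of the modular branching rule for cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, the same in every characteristic, of Ariki's
modular branching rule. It also proves the classification of the simple
modules by Kleshchev multipartitions.
\end{abstract}
\maketitle

\section{Introduction}

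Let $\H_n$ be the cyclotomic Hecke algebra of type $G(m,1,n)$ over an
algebraically closed field \cite{AK}, \cite{BM}. Dipper, James and Mathas
\cite{DJM} attached to each $m$-tuple of partitions $\lambda$ of size $n$ a
Specht module $S^\lambda$ and a quotient $D^\lambda$, which is simple or zero.
Every simple module arises once in this way. The modular branching rule
describes the socle of the restriction of $D^\lambda$ to $\H_{n-1}$ by the
formula
$$
\Soc(e_iD^\lambda)=D^{\tilde e_i\lambda},
$$
where $e_i$ is the $i$-restriction functor and $\tilde e_i$ removes the good
$i$-node.

For symmetric groups the rule is due to Kleshchev \cite{Kl}, and for Hecke
algebras of type $A$ to Brundan \cite{B}. Both proofs compute with lowering
operators. Lascoux, Leclerc and Thibon \cite{LLT} recognized in the rule the
crystal of Misra and Miwa \cite{MM}. For general $m$, Grojnowski and Vazirani
\cite{GV} showed that $\Soc(e_iD)$ is simple or zero for simple $D$, and
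Grojnowski \cite{G} identified the resulting crystal up to isomorphism.
These results do not say which multipartition labels the socle.

That question was settled by Ariki \cite{A3}. His proof uses the theorem that
in characteristic zero the indecomposable projective modules give the canonical
basis \cite{A1}, which rests on geometry. It also uses the classification of
the nonzero $D^\lambda$ \cite{A2}, Grojnowski's isomorphism, and Kashiwara's
formulas for the action on the canonical basis. A separate lifting argument
treats positive characteristic.

Two later approaches are the closest to ours. Evseev and Mathas \cite{EM}
prove both the classification and the rule for cyclotomic KLR algebras. They
construct graded deformations with two cellular bases and then calculate with
canonical bases. The results pass to $\H_n$ through the Brundan--Kleshchev
isomorphism. Losev \cite{L} proves the signature rule for highest weight
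$\mathfrak{sl}_2$-categorifications by establishing the vanishing of certain
Ext groups; see also \cite{LW}. To apply this to $\H_n$ one needs a highest
weight cover with a categorical action, such as those of Shan \cite{S} and
Wada \cite{W}.

The purpose of this note is to prove the rule directly for $\H_n$, without
quantum groups, canonical bases, gradings or covers. We quote only the
construction of the Specht modules, their ordinary branching rule, and the
results of \cite{GV} on socles, which do not involve multipartitions. We do not
assume the classification of \cite{A2}, but obtain it at the end.

The proof has two steps. An explicit vector in the Fock space bounds from above
the number of times that $e_i$ can be applied to $D^\lambda$
(Lemma~\ref{upper}). For the lower bound we cut $\lambda$ at its good node
(Lemma~\ref{cut}). The lower piece gives a module for another cyclotomic Hecke
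algebra, and the bound follows from the $\mathfrak{sl}_2$-weight of this module
alone. The same two lemmas then determine the label of the socle.

Several of the ideas are borrowed. The vectors are the classical limits of the
dual canonical basis of $(\mathbb C^2)^{\otimes N}$ in the form given by
Frenkel and Khovanov \cite{FK}, although we need only their definition.
Comparing bases through the kernels of the powers of $e_i$ is the method of
perfect bases \cite{BeK}, used in \cite{CR} and \cite{S}. The cut is in the
spirit of James's row removal \cite{J} and its higher level form \cite{BS}, and
of the splitting into tensor factors in \cite{LW}. As far as we know,
Lemma~\ref{cut} and its use here are new.

\section{Preliminaries}

Let $F$ be an algebraically closed field of any characteristic. As in
\cite{A3}, $q\in F$ is a primitive $e^{th}$ root of unity with $e\ge2$, and
$v_c=q^{\gamma_c}$ with $\gamma_c\in\mathbb Z/e\mathbb Z$, for $1\le c\le m$.
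Modules are finite dimensional left modules.

\begin{definition}
The algebra $\H_n=\H_n(\underline v,q)$ has generators $T_0,\dots,T_{n-1}$ and
relations
\begin{gather*}
\textstyle\prod_{c=1}^m(T_0-v_c)=0,\qquad (T_0T_1)^2=(T_1T_0)^2,\qquad
T_jT_l=T_lT_j\quad(|j-l|\ge2),\\
(T_j-q)(T_j+1)=0,\qquad T_jT_{j+1}T_j=T_{j+1}T_jT_{j+1}\quad(j\ge1).
\end{gather*}
\end{definition}

Put $L_1=T_0$ and $L_{j+1}=q^{-1}T_jL_jT_j$. These elements commute, and
symmetric polynomials in them are central. We have $T_lL_j=L_jT_l$ unless
$l\in\{j-1,j\}$. Hence $L_j$ and $T_j$ centralize the subalgebra $\H_a$
whenever $j>a$.

We identify a multipartition $\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$ with
its set of nodes $(r,s,c)$, where $1\le s\le\lambda^{(c)}_r$. The
\emph{content} of $(r,s,c)$ is $q^{s-r}v_c$, and an \emph{$i$-node} is a node
of content $q^i$. Rows are ordered from top to bottom: first those of
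$\lambda^{(1)}$, then those of $\lambda^{(2)}$, and so on. For multipartitions
of any sizes, write $\lambda>\mu$ if $\lambda$ is longer than $\mu$ in the
highest row where they differ. This is a total order. Both the containment
$\lambda\supseteq\mu$ and the dominance $\lambda\trianglerighteq\mu$ imply
$\lambda\ge\mu$.

Let $\mathfrak S_\lambda$ be the Young subgroup given by the rows of $\lambda$,
in order, and put
$$
m_\lambda=\Bigl(\,\prod_{c=2}^m\ 
\prod_{j=1}^{|\lambda^{(1)}|+\dots+|\lambda^{(c-1)}|}(L_j-v_c)\Bigr)
\sum_{\sigma\in\mathfrak S_\lambda}T_\sigma .
$$
By \cite[Theorem 3.26]{DJM}, over any ground ring $\H_n$ has a cellular basis
for the dominance order whose elements of shape $\lambda$ have the form
$T_\sigma m_\lambda T_\tau$. The $S^\lambda$ are the cell modules, and
$D^\lambda$ is the quotient of $S^\lambda$ by the radical of its bilinear form.
The following are general properties of cellular algebras \cite{GL}.

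\begin{theorem}\label{cellular}
Let $\lambda$ and $\mu$ be multipartitions of $n$.
\begin{itemize}
\item[(1)] The nonzero $D^\mu$ are the simple $\H_n$-modules, without
repetition.
\item[(2)] If $D^\mu\ne0$, then $m_\mu D^\mu\ne0$ and $[S^\mu:D^\mu]=1$, and
$[S^\lambda:D^\mu]=0$ unless $\lambda\trianglerighteq\mu$.
\item[(3)] Over any ground ring, $m_\mu S^\lambda=0$ unless
$\lambda\trianglerighteq\mu$.
\end{itemize}
\end{theorem}

We also use the seminormal form \cite{AK}, \cite{M}. Regard $q,v_1,\dots,v_m$
for the moment as indeterminates, and let $K$ be the fraction field of
$\mathcal Z=\mathbb Z[q^{\pm1},v_1^{\pm1},\dots,v_m^{\pm1}]$. Then
$S^\lambda_K$ has a basis $\{b_t\}$, indexed by the standard $\lambda$-tableaux,
with two properties:
\begin{itemize}
\item $L_j$ multiplies $b_t$ by the content of the node occupied by $j$;
\item $b_t$ generates an $\H_a$-module isomorphic to $S_K^{t(a)}$, where
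$t(a)\subseteq\lambda$ is the multipartition occupied by $1,\dots,a$.
\end{itemize}
The module $S^\lambda$ is the specialization of a $\mathcal Z$-lattice in
$S^\lambda_K$. So an element defined over $\mathcal Z$ which kills every $b_t$
also kills $S^\lambda$. For example, a symmetric polynomial in $L_1,\dots,L_n$
acts on $S^\lambda$ by its value at the contents of $\lambda$.

Let $\alpha$ be a multipartition of $a\le n$, so that
$m_\alpha\in\H_a\subseteq\H_n$. Theorem~\ref{cellular}(3) gives
\begin{equation}\label{tableau}
m_\alpha b_t\ne0\ \Longrightarrow\ t(a)\ge\alpha .
\end{equation}
Since $\lambda\ge t(a)$, it follows that over $F$
\begin{equation}\label{shape}
m_\alpha S^\lambda\ne0\ \Longrightarrow\ \lambda\ge\alpha .
\end{equation}

\section{The crystal of multipartitions}

Fix $i\in\mathbb Z/e\mathbb Z$. The \emph{signature} of $\lambda$ is the word
that records its addable $i$-nodes by $A$ and its removable $i$-nodes by $R$,
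from top to bottom. Since $q\ne1$, each row contributes at most one letter, and
adding or removing an $i$-node changes only the letter of that node.

Repeatedly pair off and delete adjacent letters $RA$. The unpaired letters form
a word $A^{\varphi_i(\lambda)}R^{\epsilon_i(\lambda)}$. No unpaired letter lies
between the two letters of a pair, and whether an $A$ is paired depends only on
the letters above it.

\begin{definition}
The highest unpaired $R$ is the \emph{good} node, and $\tilde e_i\lambda$ is
obtained by removing it. The lowest unpaired $A$ is the \emph{cogood} node, and
$\tilde f_i\lambda$ is obtained by adding it. The result is $0$ if there is no
such node. The set $\mathcal{KP}$ of \emph{Kleshchev multipartitions} is the
connected component of $\emptyset$ under all the $\tilde e_i$ and $\tilde f_i$.
\end{definition}

These operators do not change the pairs, and $\tilde e_i\lambda=\mu$ if and only
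if $\tilde f_i\mu=\lambda$. We write
$\hat\lambda=\tilde e_i^{\,\epsilon_i(\lambda)}\lambda$.

Let $wt_i(\lambda)=\varphi_i(\lambda)-\epsilon_i(\lambda)$, which is the number
of $A$'s minus the number of $R$'s. If $W_j$ is the number of $j$-nodes of
$\lambda$, then adding nodes one at a time gives the usual formula
$$
wt_i(\lambda)=|\{c\mid\gamma_c=i\}|+W_{i-1}-2W_i+W_{i+1}.
$$
Thus $wt_i(\lambda)$ depends only on the multiset of contents of $\lambda$.

\section{The Fock space}

Let $\mathcal F$ be the $\mathbb Q$-vector space with basis the multipartitions.
Define $e_i\lambda$ and $f_i\lambda$ to be the sums of all multipartitions
obtained from $\lambda$ by removing, respectively adding, one $i$-node. Let
$V=\mathbb QA\oplus\mathbb QR$ be the natural $\mathfrak{sl}_2$-module, with
$e_iR=A$ and $f_iA=R$. The multipartitions that differ from a given one only in
$i$-nodes are determined by their signatures, and they span a copy of some
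$V^{\otimes N}$. So $\mathcal F$ is a direct sum of finite dimensional
$\mathfrak{sl}_2$-modules, and $\lambda$ has weight $wt_i(\lambda)$.

Each $\H_n$-module is the direct sum of its generalized eigenspaces for the
symmetric polynomials in $L_1,\dots,L_n$. These are indexed by multisets of
contents. The exact functors $e_i$ and $f_i$ are the summands of restriction and
induction that remove $q^i$ from the multiset and add $q^i$ to it, respectively.
Equivalently, $e_iM$ is the generalized $q^i$-eigenspace of $L_n$ on $M$.

Let $\mathcal G=\bigoplus_n\mathbb Q\otimes K_0(\H_n\text{-mod})$. The map
$$
\pi:\mathcal F\longrightarrow\mathcal G,\qquad \lambda\mapsto[S^\lambda],
$$
is surjective by Theorem~\ref{cellular}. It commutes with $e_i$ and $f_i$: this
is the branching rule over $K$, specialized to $F$ and sorted by contents
(\cite[Lemma 2.1]{A1}, \cite{AM}). Hence $\mathcal G$ is also a direct sum of
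finite dimensional $\mathfrak{sl}_2$-modules.

\begin{lemma}\label{weight}
Let $M\ne0$ be an $\H_n$-module on which the symmetric polynomials in
$L_1,\dots,L_n$ act by the same scalars as on $S^\lambda$. If
$wt_i(\lambda)=-k\le0$, then $e_i^kM\ne0$.
\end{lemma}
\begin{proof}
The class $[M]$ is a combination of classes $[S^\kappa]$, where $\kappa$ has the
same contents as $\lambda$. So it is a nonzero vector of weight $-k$. In a
finite dimensional $\mathfrak{sl}_2$-module, $e_i^k$ is injective on this weight
space.
\end{proof}

\begin{definition}
Write $\lambda$ as a pure tensor in $V^{\otimes N}$. For each pair in its
signature, replace $R\otimes A$ by $R\otimes A-A\otimes R$ in the two
corresponding factors. We denote the resulting vector by
$w_\lambda\in\mathcal F$, and the coefficient of a simple module $D$ in
$\pi(w_\lambda)$ by $[w_\lambda:D]$.
\end{definition}

Every term of $w_\lambda$ other than $\lambda$ arises by moving nodes down, so
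it is smaller than $\lambda$. By Theorem~\ref{cellular}(2), if $D^\mu\ne0$ then
\begin{equation}\label{triangular}
[w_\mu:D^\mu]=1,\qquad\text{and}\qquad
[w_\lambda:D^\mu]\ne0\ \Longrightarrow\ \mu\le\lambda .
\end{equation}
Since $e_i$ kills $A$ and $R\otimes A-A\otimes R$, it acts on $w_\lambda$ only
through the unpaired $R$'s. Therefore
\begin{equation}\label{string}
e_i^kw_\lambda=k!\,w_{\hat\lambda}\quad\text{and}\quad e_i^{k+1}w_\lambda=0,
\qquad\text{where } k=\epsilon_i(\lambda).
\end{equation}

\section{The crystal of simple modules}

For a simple module $D$, put $\tilde e_iD=\Soc(e_iD)$ and
$\epsilon_i(D)=\max\{k\mid e_i^kD\ne0\}$. The next result is due to Grojnowski
and Vazirani \cite[\S3]{GV}; see also \cite[Lemma 5.13, Proposition 5.20]{CR}.
It holds for affine Hecke algebras, where it is deduced from the Mackey formula
and Kato's irreducibility theorem.

\begin{proposition}\label{GV}
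Let $D$ be a simple $\H_n$-module and $k=\epsilon_i(D)$.
\begin{itemize}
\item[(1)] If $k>0$, then $\tilde e_iD$ is simple,
$\epsilon_i(\tilde e_iD)=k-1$, and $D\simeq\Top(f_i\tilde e_iD)$.
\item[(2)] The $\H_{n-k}$-module $e_i^kD$ is a direct sum of $k!$ copies of a
simple module $\hat D$.
\end{itemize}
\end{proposition}

As $\tilde e_i^kD\subseteq e_i^kD$, we have $\hat D\simeq\tilde e_i^kD$. By (1),
$D$ is determined by $\hat D$ and $\epsilon_i(D)$.

\begin{lemma}\label{upper}
If $[w_\lambda:D]\ne0$, then $\epsilon_i(D)\le\epsilon_i(\lambda)$. Moreover,
\begin{equation}\label{hat}
\pi(w_{\hat\lambda})=\sum_{D:\ \epsilon_i(D)=\epsilon_i(\lambda)}
[w_\lambda:D]\,[\hat D].
\end{equation}
In particular, $[w_\lambda:D]=[w_{\hat\lambda}:\hat D]$ whenever
$\epsilon_i(D)=\epsilon_i(\lambda)$.
\end{lemma}
\begin{proof}
Suppose that $\epsilon_i(D)\le l$ for all $D$ occurring in $\pi(w_\lambda)$.
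Then
$$
\pi(e_i^lw_\lambda)=l!\sum_{D:\ \epsilon_i(D)=l}[w_\lambda:D]\,[\hat D],
$$
and the modules $\hat D$ in the sum are distinct. If $l$ is the largest value of
$\epsilon_i(D)$ that occurs, the sum is nonzero, so $l\le\epsilon_i(\lambda)$ by
\eqref{string}. We may therefore take $l=\epsilon_i(\lambda)$, and then
\eqref{string} gives \eqref{hat}.
\end{proof}

\section{Proof of the modular branching rule}

\begin{lemma}\label{cut}
Let $\mu$ be a multipartition of $n$ with $D^\mu\ne0$ and
$k=\epsilon_i(\mu)>0$, and let $x$ be its good node. Let $\alpha$ consist of the
nodes of $\mu$ in the rows above $x$, together with those to the left of $x$ in
its row. Then $|\alpha|\le n-k$ and $m_\alpha e_i^kD^\mu\ne0$.
\end{lemma}
\begin{proof}
Put $a=|\alpha|$ and $X=m_\alpha D^\mu$. The $k$ unpaired removable nodes lie
outside $\alpha$, so $a\le n-k$. The product of the $L_j-v_c$ in $m_\alpha$
divides the one in $m_\mu$, and $\mathfrak S_\alpha$ is a standard parabolic
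subgroup of $\mathfrak S_\mu$. Hence $m_\mu\in\H_nm_\alpha\H_n$, and $X\ne0$ by
Theorem~\ref{cellular}(2).

Write $x=(r,s,c)$. We regard the nodes of $\mu\setminus\alpha$ as a
multipartition $\beta$, with parameters $\underline v'$ chosen so that every
node keeps its content:
\begin{align*}
\beta&=\bigl((1),\ (\mu^{(c)}_{r+1},\mu^{(c)}_{r+2},\dots),\
\mu^{(c+1)},\dots,\mu^{(m)}\bigr),\\
\underline v'&=(q^{s-r}v_c,\ q^{-r}v_c,\ v_{c+1},\dots,v_m).
\end{align*}
The component $(1)$ is the node $x$, and it has no addable $i$-node. As $x$ is
removable, $\mu$ has an addable node in the row just below $x$, as $\beta$ does.
So the signature of $\beta$ is the part of the signature of $\mu$ from $x$
downwards. This part consists of pairs and $k$ unpaired $R$'s, whence
$wt_i(\beta)=-k$.

Among the multipartitions of $a$ contained in $\mu$, the largest is $\alpha$. By
\eqref{tableau}, $m_\alpha$ kills $b_t\in S^\mu_K$ unless $t(a)=\alpha$. If
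$t(a)=\alpha$, then $a+1,\dots,n$ occupy the nodes of $\beta$. The entry $a+1$
occupies $x$, or $(r+1,1,c)$, or $(1,1,d)$ with $d>c$, so its content is one of
the $v'_j$. Consequently the elements
$$
m_\alpha\prod_j(L_{a+1}-v'_j)\qquad\text{and}\qquad
m_\alpha\bigl(g(L_{a+1},\dots,L_n)-g(\text{contents of }\beta)\bigr),
$$
where $g$ is any elementary symmetric polynomial, kill every $b_t$. They
therefore kill $S^\mu$ and $D^\mu$.

Now $m_\alpha$ commutes with $L_j$ and $T_j$ for $j>a$. Thus $X$ is stable under
these elements, and it is killed by the second factors in the display. It
follows that $T_0\mapsto L_{a+1}$, $T_j\mapsto T_{a+j}$ makes $X$ an
$\H_{n-a}(\underline v',q)$-module. (The relation $(T_0T_1)^2=(T_1T_0)^2$ says
that $L_{a+1}$ and $L_{a+2}$ commute.) Here $L_j$ acts as $L_{a+j}$, so the
symmetric polynomials act on $X$ as they do on $S^\beta$.

Lemma~\ref{weight}, applied to this algebra, gives $e_i^kX\ne0$. Finally,
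$e_i^kX$ is the simultaneous generalized $q^i$-eigenspace of
$L_{n-k+1},\dots,L_n$ on $m_\alpha D^\mu$, which is $m_\alpha e_i^kD^\mu$.
\end{proof}

\begin{theorem}\label{main}
We have $D^\mu\ne0$ if and only if $\mu\in\mathcal{KP}$. For such $\mu$, the
module $\tilde e_iD^\mu$ is nonzero exactly when $\tilde e_i\mu\ne0$, and then
$\tilde e_iD^\mu\simeq D^{\tilde e_i\mu}$.
\end{theorem}
\begin{proof}
Let $\mathcal K=\{\mu\mid D^\mu\ne0\}$. We prove the rule for $\mu\in\mathcal K$,
and then show that $\mathcal K=\mathcal{KP}$.

Since $[w_\mu:D^\mu]=1$, Lemma~\ref{upper} gives
$\epsilon_i(D^\mu)\le\epsilon_i(\mu)$. Lemma~\ref{cut} gives the opposite
inequality. Thus
\begin{equation}\label{equal}
\epsilon_i(D^\mu)=\epsilon_i(\mu)\qquad\text{for all }\mu\in\mathcal K.
\end{equation}
In particular, $\tilde e_iD^\mu\ne0$ if and only if $\tilde e_i\mu\ne0$.

Suppose that $k=\epsilon_i(\mu)>0$, and let $x$ and $\alpha$ be as in
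Lemma~\ref{cut}, so that $\tilde e_i\mu=\mu-x$. Put $D=D^\mu$ and write
$\tilde e_iD=D^\nu$. Then $\widehat{D^\nu}=\hat D$, and
$\epsilon_i(\nu)=\epsilon_i(D^\nu)=k-1$. Applying Lemma~\ref{upper} twice,
$$
[w_{\mu-x}:D^\nu]=[w_{\hat\mu}:\hat D]=[w_\mu:D]=1,
$$
so $\nu\le\mu-x$ by \eqref{triangular}. On the other hand, Lemma~\ref{cut} and
Proposition~\ref{GV}(2) show that $m_\alpha\hat D\ne0$. As $\hat D$ is an
$\H_{n-k}$-submodule of $D^\nu$, we get $m_\alpha S^\nu\ne0$. By \eqref{shape},
$$
\alpha\le\nu\le\mu-x .
$$

The two outer terms agree in all rows down to and including that of $x$, so
$\nu$ agrees with them in these rows. Hence the signatures of $\nu$ and $\mu-x$
agree down to and including the letter $A$ at $x$. Moreover, $\nu$ and $\mu-x$
have the same contents, because $D^\nu\subseteq e_iD^\mu$. They have the same
$\epsilon_i$, and therefore the same $\varphi_i$. Now $x$ is the cogood node of
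$\mu-x$, that is, its $\varphi_i$-th unpaired $A$ from the top. So $x$ is also
the cogood node of $\nu$, and $\nu+x=\tilde f_i\nu$ has $\epsilon_i(\nu+x)=k$.
Using Lemma~\ref{upper} again,
$$
[w_{\nu+x}:D]=[w_{\hat\nu}:\hat D]=[w_\nu:D^\nu]=1 .
$$
Thus $\mu\le\nu+x$, or equivalently $\mu-x\le\nu$. We conclude that
$\nu=\tilde e_i\mu$, which is the rule.

In particular, $\mathcal K\cup\{0\}$ is stable under every $\tilde e_i$. If
$\emptyset\ne\mu\in\mathcal K$, then $e_iD^\mu\ne0$ for some $i$, so
$\tilde e_i\mu\in\mathcal K$. By induction on the size,
$\mathcal K\subseteq\mathcal{KP}$.

For the converse, as $\emptyset\in\mathcal K$, it remains to show that
$\nu\in\mathcal K$ and $\lambda=\tilde f_i\nu\ne0$ imply
$\lambda\in\mathcal K$. We have $\hat\lambda=\hat\nu$, so
$[w_{\hat\lambda}:\widehat{D^\nu}]=[w_\nu:D^\nu]=1$ by \eqref{equal} and
Lemma~\ref{upper}. By \eqref{hat}, there is a simple module $D^\mu$ with
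$\widehat{D^\mu}=\widehat{D^\nu}$ and
$\epsilon_i(D^\mu)=\epsilon_i(\lambda)=\epsilon_i(D^\nu)+1$. This forces
$\tilde e_iD^\mu=D^\nu$. The rule gives $\tilde e_i\mu=\nu$, and so
$\lambda=\mu\in\mathcal K$.
\end{proof}

\begin{remark}
The argument uses $q\ne1$, but not that $q$ has finite order. With
$\mathbb Z/e\mathbb Z$ replaced by $\mathbb Z$, it also proves the theorem when
$q$ is not a root of unity.
\end{remark}

\end{document}
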